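\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\he}{\hat{e}}
\newcommand{\hc}{\hat{c}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}

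\begin{document}

\title{On the algebraicity of BPS automorphisms for quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the Kontsevich--Soibelman automorphism attached to a quadratic differential with simple zeros and a convex sector is birational. The answer depends only on the trajectories in the two boundary directions. If one of them is recurrent, the automorphism is not even holonomic. Otherwise it is an algebraic correspondence of degrees $2^{m_1}$ and $2^{m_2}$, where $m_1$ and $m_2$ count the nondegenerate cylinders in these directions. For non-active boundary rays and infinite area, we identify it with a change of Fock--Goncharov coordinates, with no genericity assumption and no restriction on the surface or on simple poles.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic differential $\phi$ on a compact Riemann surface defines a flat metric with cone points. The saddle connections and cylinders of this metric can be counted by integers, which jump as the differential moves. Following a proposal of Gaiotto, Moore, and Neitzke~\cite{GMN1}, Bridgeland and Smith~\cite{BS} identified these integers with BPS invariants in the sense of Kontsevich and Soibelman~\cite{KS}. Their jumps are therefore controlled by the wall-crossing formula. It asserts the invariance of an ordered product $\bS_\phi(\Delta)$ of automorphisms of an algebraic torus, with one factor for each ray in a sector~$\Delta$.

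This product is often infinite. Allegretti~\cite{All} proved that it is nevertheless birational, and equal to a change of Fock--Goncharov coordinates, under four hypotheses. The differential is generic; it has poles, all of order at least two; the associated surface is not closed with a single puncture; and no saddle connection is parallel to a boundary ray of~$\Delta$. In this paper we drop all four hypotheses and describe $\bS_\phi(\Delta)$ in every case. In particular, we find the exact range in which it is birational.

\subsection{Basic setup}

Throughout, $\phi$ has simple zeros and has at least one zero or simple pole. It may have poles of any order, or no poles at all. Its area is infinite precisely when it has a pole of order at least two. It determines a lattice $\Gamma$ with a skew form $\langle-,-\rangle$ and a period map $Z:\Gamma\to\C$. We write $X_\gamma$ for the characters of the torus $\T=\operatorname{Hom}(\Gamma,\C^*)$.

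A ray $\ell=\R_{>0}e^{i\theta}$ is \emph{active} if $\phi$ has a saddle connection of phase~$\theta$, and \emph{recurrent} if $\phi$ has a recurrent trajectory of phase~$\theta$. We write $m(\ell)$ for the number of nondegenerate cylinders of phase~$\theta$. Each ray has an automorphism $\bS_\phi(\ell)$. For generic $\phi$ it is
\begin{equation}\label{eq:KS}
\bS_\phi(\ell)^*X_\beta=X_\beta\prod_e(1+X_{\he})^{a_e\langle\beta,\he\rangle}\prod_c(1-X_{\hc})^{-2\langle\beta,\hc\rangle}.
\end{equation}
Here $e$ runs over the non-closed saddle connections and $c$ over the nondegenerate cylinders of phase~$\theta$, with classes $\he,\hc\in\Gamma$. The number $a_e$ is $1$, $2$, or $4$ according as $e$ has zero, one, or two ends at simple poles. The exponents $a_e$ and $-2$ are the numerical Donaldson--Thomas invariants computed in \cite{BS,Hai,KW}. If there are no simple poles, \eqref{eq:KS} is the automorphism of~\cite{All}, transferred to $\T$ by the basepoint $\xi$ constructed there. For arbitrary $\phi$ we define $\bS_\phi(\ell)$ by the formula of~\cite{GMN2}, which we recall in Section~\ref{sec:BPS}.

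By a \emph{sector} we mean a set $\Delta=\{re^{i\theta}:r>0,\ \theta\in I\}$, where $I$ is an interval with endpoints $\theta_1<\theta_2<\theta_1+\pi$. Each of the boundary rays $\ell_j=\R_{>0}e^{i\theta_j}$ may or may not belong to~$\Delta$. The \emph{BPS automorphism} $\bS_\phi(\Delta)$ is the clockwise product of the $\bS_\phi(\ell)$ for $\ell\subset\Delta$. We treat its components $\bS_\phi(\Delta)^*X_\gamma$ as formal series. In the setting of~\cite{All} they are the expansions of the analytic map constructed in~\cite{Bri}.

\subsection{Fock--Goncharov coordinates}

When $\phi$ has infinite area, each non-active phase $\theta$ gives a chart $\mathbf{X}_\theta$, with values in~$\T$, on a moduli space of framed $\mathrm{PGL}_2$-local systems~\cite{FG}. Our first result extends the main theorem of~\cite{All} to non-generic differentials, to simple poles, and to once-punctured closed surfaces.

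\begin{theorem}\label{thm:FG}
Suppose that $\phi$ has infinite area and that $\ell_1$ and $\ell_2$ are non-active. Then $\bS_\phi(\Delta)$ is a birational automorphism of~$\T$, and
\[
\mathbf{X}_{\theta_2}=\bS_\phi(\Delta)\circ\mathbf{X}_{\theta_1}.
\]
\end{theorem}

On a once-punctured closed surface, the two tagged triangulations involved need not be related by flips. The theorem holds all the same.

\subsection{Arbitrary sectors}

The relations between the $X_\gamma$ and the series $\bS_\phi(\Delta)^*X_\gamma$ cut out an irreducible subvariety of $\T\times\T$, which we call the \emph{closure of the graph}. A series is \emph{holonomic} if its derivatives of all orders span a finite-dimensional space over the field of rational functions. Algebraic series are holonomic. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\phi$ and $\Delta$ be arbitrary.
\begin{enumerate}
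\item If neither $\ell_1$ nor $\ell_2$ is recurrent, then all components of $\bS_\phi(\Delta)$ are algebraic. The closure of its graph has degree exactly $2^{m(\ell_2)}$ over the source and exactly $2^{m(\ell_1)}$ over the target.
\item If $\ell_1$ or $\ell_2$ is recurrent, then some component of $\bS_\phi(\Delta)$ is not holonomic.
\end{enumerate}
In particular, $\bS_\phi(\Delta)$ is birational if and only if neither boundary direction contains a nondegenerate cylinder or a recurrent trajectory.
\end{theorem}

\begin{corollary}\label{cor:finite}
Suppose that $\phi$ has finite area. Then $\bS_\phi(\Delta)$ is never birational. If $\phi$ is generic and has a zero, it is never algebraic. If $\phi$ is square-tiled, it is algebraic if and only if both boundary rays have rational slope.
\end{corollary}

For a typical differential of finite area, algebraicity fails as badly as possible.

\begin{theorem}\label{thm:dense}
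Suppose that $\phi$ has finite area and that, for $j=1$ or $j=2$, no nonzero class in $\Gamma$ has its period in $\R e^{i\theta_j}$. Then the closure of the graph of $\bS_\phi(\Delta)$ is all of $\T\times\T$.
\end{theorem}

If $Z$ is injective, this excludes only countably many directions. We do not determine the dimension of the closure of the graph in the remaining recurrent cases.

\subsection{Relation to earlier work}

The proof in \cite{All} uses the motivic wall-crossing formula and an induction over strata of differentials. We use no Donaldson--Thomas theory. Our tool is the non-abelianization of Gaiotto, Moore, and Neitzke~\cite{GMN2}, whose generating functions were applied to non-generic critical graphs by Longhi~\cite{Lon}.

Horn and M\"oller~\cite{HM1} made non-abelianization rigorous for formal series, including for dense spectral networks. They proved the jump formula in directions whose saddle connections span a lattice of rank one. From it they deduced the wall-crossing formula for differentials of infinite area without simple poles. In~\cite{HM2}, building on Fenyes~\cite{Fen}, they constructed an analytic abelianization on closed surfaces, with a jump formula across suitable single rays. Section~\ref{sec:local} is a version of this formalism which handles all directions at once. Its conclusion, Proposition~\ref{prop:sector}, is a formal counterpart of a statement about sectors anticipated in~\cite{HM2}.

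The square roots in Theorem~\ref{thm:main} come from the limiting coordinates at a cylinder, which were studied in \cite{GMN1,HN}. For related results on Donaldson--Thomas transformations and on scattering diagrams of once-punctured closed surfaces, see \cite{GS,CMQ}. To our knowledge, the exact degrees and the transcendence statements are new.

\section{Quadratic differentials and their BPS automorphisms}\label{sec:BPS}

In this section, we fix notation, define the BPS automorphisms, and check that the definition reduces to \eqref{eq:KS} for generic differentials.

\subsection{The canonical double cover}

Let $S$ be the compact connected Riemann surface carrying~$\phi$. Let $V\neq\emptyset$ be the set of zeros and simple poles, and let $S^\circ$ be the complement of the other poles. Let $\pi:\Sigma\to S^\circ$ be the double cover, branched over~$V$, on which $\phi$ has a square root~$\lambda$. We write $\sigma$ for its involution and regard $V$ as a subset of~$\Sigma$. Set
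\[
\Gamma=\{\gamma\in H_1(\Sigma,\mathbb{Z}):\sigma\gamma=-\gamma\},\qquad Z(\gamma)=\int_\gamma\lambda.
\]
The skew form is the intersection pairing. A crossing of $\alpha$ by $\beta$ from right to left contributes $+1$ to $\langle\alpha,\beta\rangle$.

\begin{lemma}\label{lem:gen}
The lattice $\Gamma$ is generated by the classes $p-\sigma p$, where $p$ is a path in $\Sigma$ with endpoints in~$V$.
\end{lemma}

\begin{proof}
Choose a graph with vertex set $V$ which is a deformation retract of $S^\circ$ if $S^\circ\neq S$, and whose complement is a disk otherwise. Represent $\gamma\in\Gamma$ by a cycle $z$ in the preimage of this graph. In the first case $z+\sigma z=0$. In the second case $z+\sigma z$ is a multiple of the boundary of a lifted disk. That boundary is anti-invariant, so again $z+\sigma z=0$. The lemma follows because $\sigma$ permutes the edges freely.
\end{proof}

\subsection{Trajectories}

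A trajectory has \emph{phase} $\theta$ if it has an oriented lift to $\Sigma$ along which $\lambda\in e^{i\theta}\R_{>0}$. We use the same letter for the trajectory and this lift. A saddle connection $e$ has class $\he=e-\sigma e$, so that $Z(\he)=2|e|e^{i\theta}$. A cylinder with core curve $c$ has class $\hc=c-\sigma c$. It is \emph{degenerate} if one of its ends is a double pole.

A \emph{prong} of phase $\theta$ is a germ of a trajectory of that phase at a point of~$V$. There are three prongs at a zero and one at a simple pole. We orient each prong away from $V$ and lift it accordingly. The trajectory issuing from a prong is either a saddle connection or an infinite \emph{separatrix}.

We use the following standard facts; see \cite{Str} and \cite[Section~3]{BS}. There are finitely many saddle connections of bounded length. For a fixed phase, the saddle connections and the separatrices tending to poles cut $S^\circ$ into finitely many strips, half planes, cylinders, and \emph{spiral domains}. A spiral domain is relatively compact, and every infinite half-trajectory in it is dense in it. The same holds for each component of its preimage in~$\Sigma$. A ray is recurrent exactly when there is a spiral domain of that phase.

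\subsection{BPS automorphisms}

After rotating $\phi$, we may assume that $-\pi/2<\theta_1<\theta_2<\pi/2$. Put $w=\Re Z$ and $\Gamma_\R=\Gamma\otimes\R$. Let $\Lambda$ be the ring of formal complex linear combinations of monomials $X_\gamma q^s$, with $\gamma\in\Gamma_\R$ and $s\in\R$, having finitely many terms of \emph{weight} $w(\gamma)+s$ below any given bound. It is an integral domain. Let $\m$ be the set of series whose terms have positive weight. Elements of $1+\m$ have logarithms and real powers. The real exponents and the variable $q$ serve only for bookkeeping. We regard $k=\C(\T)$ as a subfield of the fraction field $F$ of~$\Lambda$.

Fix $\theta\in[\theta_1,\theta_2]$. For a prong $h$ of phase~$\theta$, put $a_h=1$ at a zero and $a_h=2$ at a simple pole. Let $h_+$ and $h_-$ be the next prongs counterclockwise and clockwise, so that $h_\pm=h$ at a simple pole. If $h$ is an end of a saddle connection~$e$, let $\bar h$ be the other end, and put $a_e=a_ha_{\bar h}$. For each sign, consider the equations
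\begin{align}
A_h^\pm&=a_h+B^\pm_{h_\pm},\label{eq:A}\\
B_h^\pm&=\begin{cases}X_{\he}A^\pm_{\bar h}&\text{if $h$ is an end of a saddle connection $e$,}\\0&\text{otherwise.}\end{cases}\label{eq:B}
\end{align}
Iterating them, one walks along a chain of saddle connections that meet at angle $\pi$ on a fixed side. The chain either stops or closes up along the boundary of a cylinder. In the second case its classes add up to~$\hc$. Hence the equations have a unique solution in~$\Lambda$, and it lies in the ring
\[
\cO_\theta=\C[\Gamma]\big[(1-X_{\hc})^{-1}:c\text{ a cylinder of phase }\theta\big].
\]
For a saddle connection $e$ with an end~$h$, put $Q_e^\pm=1+A_h^\pm B_h^\pm=1+X_{\he}A_h^\pm A_{\bar h}^\pm$.

\begin{definition}
For $\ell=\R_{>0}e^{i\theta}$, let $K_\theta=\bS_\phi(\ell)^*$ be the continuous automorphism of $\Lambda$ that fixes the powers of $q$ and satisfies
\begin{equation}\label{eq:K}
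K_\theta(X_\beta)=X_\beta\prod_e(Q_e^-)^{\langle\beta,\he\rangle},
\end{equation}
where $e$ runs over all saddle connections of phase~$\theta$. Let $\bS_\phi(\Delta)^*$ be the limit of the compositions $K_{t_1}\circ\dots\circ K_{t_N}$ over finite sets $t_1<\dots<t_N$ of phases in~$I$.
\end{definition}

The limit exists because there are finitely many saddle connections of bounded length. On points of the torus, this order of composition is the clockwise one. From now on we abbreviate $\bS_\phi(\Delta)$ to~$\bS$.

\subsection{Generic differentials}

We call $\phi$ \emph{generic} if any two classes whose periods are linearly dependent over $\R$ are themselves linearly dependent. The configurations that then occur are known \cite{MZ,BS,Hai,KW}, and we include a short argument. By a \emph{bigon} we mean a pair of non-closed saddle connections which together form a boundary component of a cylinder.

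\begin{proposition}\label{prop:generic}
Let $\phi$ be generic, and let $G$ be the union of the saddle connections of phase~$\theta$. Then each component of $G$ is a single saddle connection or a bigon, and \eqref{eq:K} agrees with~\eqref{eq:KS}.
\end{proposition}

\begin{proof}
For $e\neq e'$ in $G$, the pairing $\langle\he,\he'\rangle$ is, up to sign, the number of ends $h$ of $e$ for which $h_+$ is an end of~$e'$, minus the number for which $h_-$ is. All these pairings vanish, so two non-closed saddle connections that meet form a bigon. It remains to exclude two kinds of components. One is a theta graph made of three bigons. The other is a non-closed saddle connection, the \emph{stem}, with a loop at one or both ends.

The linear relations among the $\he$ are generated by the boundaries of the relatively compact components of $S^\circ\setminus G$ over which $\Sigma$ is trivial. Each boundary circle contributes a signed sum of its edges, and the sign changes exactly at corners of angle~$2\pi$. Since the $\he$ are proportional, any real weights on the edges that satisfy these relations are a multiple of the lengths.

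To a boundary component $b$ of a cylinder we attach weights on the component of $G$ containing it, as follows.
\begin{enumerate}
\item If $b$ is a loop, it gets weight $1$, and the stem, if there is one, gets $-\frac12$.
\item If $b$ is a bigon, its edges get $\frac12$, and the third edge, if there is one, gets $-\frac12$.
\item Otherwise $b$ runs twice along a non-closed saddle connection, which gets $\frac12$.
\end{enumerate}
All other edges get weight zero. These weights sum to $1$ along~$b$, and they contribute zero along every other circle that occurs in a relation. So the sum of the weights attached to the boundary components of one cylinder satisfies all the relations.

A theta graph, or a stem with two loops, carries three cylinder boundaries. One of them therefore belongs to a cylinder having no other boundary on that component. For a stem with one loop, the loop has this property, because the other boundary circle is longer. In each case the weights of this cylinder are not a multiple of the lengths, which is a contradiction.

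Now write $X=X_{\he}$ and solve \eqref{eq:A} and~\eqref{eq:B}. For a component consisting of one saddle connection, $Q_e^-$ equals
\[
1+X,\qquad(1+X)^2,\qquad\frac{(1+X)^4}{(1-X^2)^2},\qquad\frac1{1-X}
\]
when $e$ joins two distinct zeros, joins a zero to a pole, joins two poles, or is closed, respectively. In the last two cases $e$ bounds a cylinder, of class $2\he$ or~$\he$. For a bigon, $Q^-_{e_i}=(1+X_{\he_i})/(1-X_{\hc})$ with $\hc=\he_1+\he_2$. Thus each non-closed saddle connection contributes $(1+X_{\he})^{a_e\langle\beta,\he\rangle}$, and each cylinder boundary contributes $(1-X_{\hc})^{-\langle\beta,\hc\rangle}$. The class of a degenerate cylinder pairs trivially with~$\Gamma$, so we obtain~\eqref{eq:KS}.
\end{proof}

\section{From quadratic differentials to local systems}\label{sec:local}

In this section, we attach two flat $\mathbb{P}^1$-bundles to each phase. We then show that the bundles at the two ends of a sector differ by its BPS automorphism.

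\subsection{Cocycles}

For each $x\in\Sigma$ choose a path $r_x$ from $V$ to~$x$, constant if $x\in V$, with $r_{\sigma x}=\sigma r_x$. For a path $p$ from $x$ to~$y$, let $p'$ be the concatenation of $r_x$, $p$, and the reverse of~$r_y$. Set
\[
\chi_0(p)=X_{p'-\sigma p'}\,q^{s(y)-s(x)},\qquad s(x)=2\int_{r_x}\Re\lambda.
\]
This monomial has weight $2\int_p\Re\lambda$. It equals $X_{p-\sigma p}$ if $p$ is closed or has endpoints in~$V$.

A \emph{cocycle} is a multiplicative function $\chi$ on homotopy classes of paths in $\Sigma$ such that $\chi(\sigma p)=\chi(p)^{-1}$ and $\chi(p)\in\chi_0(p)(1+\m)$. If $p$ has endpoints in~$V$, then $\chi(p)^2=\chi(p-\sigma p)$. Hence two cocycles that agree on $\Gamma$ agree on such paths. Their ratio on any path from $x$ to $y$ is then $g(y)/g(x)$, where $g(x)$ is their ratio on~$r_x$. For a cocycle~$\chi$, we read \eqref{eq:A} and \eqref{eq:B} with $\chi(e)$ in place of~$X_{\he}$.

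\subsection{Parallel transport}

We use the matrices
\[
\sU(A)=\begin{pmatrix}1&A\\0&1\end{pmatrix},\quad
\sL(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix},\quad
\sD(u)=\begin{pmatrix}u^{1/2}&0\\0&u^{-1/2}\end{pmatrix},\quad
\sW=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
acting by M\"obius transformations. Conjugation by $\sW$ exchanges $\sU(A)$ and $\sL(-A)$. Over each point of $S^\circ\setminus V$ we place a projective line. Each of the two lifts $x$ of the point gives a coordinate $t_x$ on this line, and $t_{\sigma x}=-1/t_x$.

Fix a phase $\theta\in[\theta_1,\theta_2]$, a sign, and a cocycle~$\chi$. Choose elements $A_h\in a_h+\m$, and define $B_h$ from them by~\eqref{eq:B}. We call the saddle connections and separatrices of phase $\theta$ \emph{walls}. Let $p$ be a polygonal path in $\Sigma\setminus V$ whose edges are not parallel to any ray in~$\overline\Delta$ and whose vertices lie on no saddle connection. Every path with such endpoints is homotopic to one of these.

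The transport along $p$ is $\sD(\chi(p))$, corrected by inserting a matrix at each crossing with a wall. Suppose $p$ crosses the lifted wall of a prong $h$ from right to left, and let $r$ be the part of the wall up to the crossing. We insert
\[
\sU(A)\sL(B)\ \text{ for the sign }+,\qquad \sL(B)\sU(A)\ \text{ for the sign }-,
\]
where $A=\chi(r)A_h$ and $B=\chi(r)^{-1}B_h$. For the opposite crossing we insert the inverse, and on the other sheet we conjugate by~$\sW$. The two ends of a saddle connection give the same matrix, and we insert it once. A vertex of $p$ that lies on a separatrix is counted as lying on its right for the sign $+$ and on its left for the sign~$-$.

The weight of $\chi(r)$ is $2|r|\cos\theta$, and the weights of the diagonal factors are bounded in terms of the length of~$p$. So only finitely many crossings matter below any given weight, and the ordered product converges in $\mathrm{SL}_2(\Lambda)$.

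\begin{lemma}\label{lem:flat}
This transport defines a flat $\mathbb{P}^1$-bundle on $S^\circ\setminus V$. Its monodromy is trivial at every zero and parabolic at every simple pole if and only if the $A_h$ satisfy~\eqref{eq:A}.
\end{lemma}

\begin{proof}
Cut off the separatrices at a large length. There remain finitely many disjoint walls, and their matrices are parallel for~$\sD(\chi)$. During a homotopy the transport changes only when the path passes the tip of a wall. The weight of this change tends to infinity with the cutoff, which proves flatness.

Near $z\in V$, trivialize $\chi$ by paths from~$z$. As a loop around $z$ shrinks, all crossings other than those with the prongs at $z$ acquire arbitrarily large weight. Between consecutive prongs we change sheets by~$\sW$. Using $\sL(B)\sW=\sW\sU(-B)$ and $\sW\sL(B)=\sU(-B)\sW$, we find that the monodromy is conjugate to the cyclic product of the matrices
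\[
\sW\sU(u_h)=\begin{pmatrix}0&-1\\1&u_h\end{pmatrix},\qquad u_h=A_h-B_{h_\pm}\in a_h+\m.
\]
A product of three such matrices is scalar if and only if the three $u_h$ are all $1$ or all~$-1$. A single one is parabolic if and only if $u_h=\pm2$. In both cases the condition is $u_h=a_h$.
\end{proof}

We write $E_\theta^\pm(\chi)$ for the bundle obtained from the solution of \eqref{eq:A} and~\eqref{eq:B}. We put $E^\pm_\theta=E^\pm_\theta(\chi_0)$ and write $M_\theta^\pm(p)$ for its transport matrices.

\begin{lemma}\label{lem:cont}
Given $p$ and $H>0$, there is a finite set of phases with the following property. If $\theta<\theta'$ and no phase of the set lies strictly between them, then $M_\theta^+(p)$ and $M_{\theta'}^-(p)$ agree in weight less than~$H$.
\end{lemma}

\begin{proof}
Choose $R$ so large that, for all phases in $[\theta_1,\theta_2]$, trajectories longer than $R$ contribute only in weight at least~$H$. Take the phases of the saddle connections of length at most~$2R$ and of the segments of length at most $R$ from $V$ to a vertex of~$p$. For any other phase, the initial segments of length $R$ of the prongs are disjoint. Below weight~$H$, the transport is computed by these segments alone, with coefficients~$a_h$. As the phase varies, the segments move by an isotopy that avoids the vertices of~$p$. Only their tips can enter or leave~$p$, so the transport is locally constant below weight~$H$.

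Now let the phase decrease to~$\theta$. Each segment converges to a path along the walls of phase~$\theta$. On reaching a point of~$V$, this path passes on the left and leaves along the prong at angle~$\pi$. By \eqref{eq:A} and~\eqref{eq:B}, the segments that converge to the wall of $h$ with its orientation account for the terms of~$A_h^+$, and they lie on its left. Those with the opposite orientation account for~$B_h^+$ and lie on its right. Together they contribute $\sU(A)\sL(B)$, so the limit is $M_\theta^+(p)$. The limit as the phase increases to $\theta'$ is found in the same way.
\end{proof}

\subsection{Crossing a ray}

\begin{lemma}\label{lem:jump}
For each $\theta$ we have $K_\theta(Q_e^+)=Q_e^-$, and
\[
M_\theta^-(p)=g_\theta(y)^{-1}\,K_\theta\big(M_\theta^+(p)\big)\,g_\theta(x)
\]
for every path $p$ from $x$ to $y$ as above. Here $g_\theta(x)$ is congruent to the identity modulo~$\m$. It is diagonal, except for one extra wall matrix if $x$ lies on a separatrix. For fixed $x$ and~$H$, it equals the identity in weight less than $H$ for all but finitely many~$\theta$.
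\end{lemma}

\begin{proof}
Write $Q_e=Q_e^-$, and define
\[
\chi'(p)=\chi_0(p)\prod_eQ_e^{2\langle p,\he\rangle},
\]
where $e$ runs over the saddle connections of phase~$\theta$. If an endpoint of $p$ lies on~$\he$, we average the intersection number over a small circle of nearby endpoints. Each $\he$ is an anti-invariant cycle, so $\chi'$ is a cocycle. It agrees with $K_\theta\circ\chi_0$ on~$\Gamma$.

The wall matrix of $E_\theta^-$ on $e$ has $1+AB=Q_e$, and
\begin{equation}\label{eq:LU}
\sL(B)\sU(A)=\sU(A/Q_e)\,\sD(Q_e^{-2})\,\sL(B/Q_e).
\end{equation}
The middle factor is exactly the jump of $\chi'/\chi_0$ across $e$ from right to left. Along a separatrix, and along either side of a saddle connection, $\chi'/\chi_0$ has no jumps. Therefore the transport of $E_\theta^-$ is also the transport defined by the cocycle~$\chi'$, the sign~$+$, and some coefficients $\tilde A_h\in a_h+\m$. Its local monodromies are those of~$E_\theta^-$. By Lemma~\ref{lem:flat}, the $\tilde A_h$ solve \eqref{eq:A} and \eqref{eq:B} for $\chi'$ and the sign~$+$. Thus $E_\theta^-=E_\theta^+(\chi')$, apart from the convention for endpoints on separatrices. Moreover, \eqref{eq:LU} gives
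\[
K_\theta(Q_e^+)=1+\chi'(e)\tilde A_h\tilde A_{\bar h}=1+Q_e^2\,(A/Q_e)(B/Q_e)=Q_e.
\]

The ratio of $\chi'$ and $K_\theta\circ\chi_0$ on $r_x$ is $\prod_eQ_e^{2\langle r_x,\he\rangle}$. This gives a diagonal isomorphism between $E_\theta^+(\chi')$ and $E_\theta^+(K_\theta\circ\chi_0)=K_\theta(E_\theta^+)$. The endpoint convention gives the extra wall matrix. Both factors are trivial below weight $H$ unless $\theta$ is the phase of a short saddle connection or of a short segment from $V$ to~$x$.
\end{proof}

\begin{remark}\label{rem:mirror}
It follows that $K_\theta^{-1}(X_\beta)=X_\beta\prod_e(Q_e^+)^{-\langle\beta,\he\rangle}$. In particular, every $\bS_\phi(\ell)$ is birational. Passing to the conjugate Riemann surface reverses the order of the phases, negates the pairing, and exchanges $h_+$ with~$h_-$. Hence the BPS automorphism of the conjugate differential and the conjugate sector is~$\bS^{-1}$.
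\end{remark}

\subsection{Framings}\label{sec:framings}

A pole of order $n\geq3$ has $n-2$ asymptotic directions, which we call \emph{boundary marked points}. To each of them corresponds a half plane $P\subset\Sigma$, mapped isometrically onto the right half plane by a primitive of~$\lambda$. A trajectory of phase in $(-\pi/2,\pi/2)$ that tends to such a pole eventually lies in one of these half planes. A wall meeting $\pi(P)$ is a separatrix whose lift runs to infinity in~$P$. So all wall matrices in $P$ are upper triangular, and $t=\infty$ is a flat section there. We call it the \emph{framing} at this marked point.

A double pole has a neighborhood that is a half-infinite flat cylinder. The walls in it, if any, all lift to the sheet on which the trajectories run into the pole, and $t=\infty$ is a flat section on that sheet. If $c$ is a loop around the pole, the monodromy is therefore triangular with multiplier $X_{\hc}^{\pm1}$. Since $Z(\hc)\neq0$, it has two fixed points, which are distinguished by their multipliers. Every $K_\theta$ fixes~$X_{\hc}$.

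\subsection{Crossing a sector}

Let $E_1=E^-_{\theta_1}$ if $\theta_1\in I$ and $E_1=E^+_{\theta_1}$ otherwise. Let $E_2=E^+_{\theta_2}$ if $\theta_2\in I$ and $E_2=E^-_{\theta_2}$ otherwise. We write $\bS^*E_2$ for the result of applying $\bS^*$ to the transport matrices of~$E_2$.

\begin{proposition}\label{prop:sector}
There is an isomorphism $E_1\cong\bS^*E_2$ of flat $\mathbb{P}^1$-bundles that preserves the framings at the boundary marked points.
\end{proposition}

\begin{proof}
Choose finitely many base points, including one in each half plane~$P$, and finitely many paths between them that generate the fundamental groupoid of $S^\circ\setminus V$. Given~$H$, take $t_1<\dots<t_N$ in $I$ to include all phases in $I$ that Lemma~\ref{lem:cont} requires for these paths, as well as any endpoint of $I$ that belongs to~$I$. Apply Lemmas \ref{lem:cont} and~\ref{lem:jump} alternately. The transport matrices $M_1$, $M_2$ of $E_1$, $E_2$ then satisfy
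\[
M_1(p)\equiv G(y)^{-1}\,K_{t_1}\cdots K_{t_N}\big(M_2(p)\big)\,G(x)
\]
below weight~$H$, where
\[
G=K_{t_1}\cdots K_{t_{N-1}}(g_{t_N})\;\cdots\;K_{t_1}(g_{t_2})\;g_{t_1}.
\]
Let $H$ tend to infinity and let the finite set exhaust the phases at which $K_\theta$ or $g_\theta$ is nontrivial. By Lemma~\ref{lem:jump}, $G$ converges at every base point, and the limit is the required isomorphism. At a base point in~$P$, every factor of $G$ is upper triangular.
\end{proof}

\section{Birationality of BPS automorphisms}

In this section, we assume that $\phi$ has infinite area and prove Theorem~\ref{thm:FG}.

\subsection{Fock--Goncharov coordinates}

Let $\mathbb{S}$ be the real blow up of $S$ at the poles of order at least three. Let $\mathbb{M}$ consist of the boundary marked points and the poles of order at most two. A \emph{framed local system} is a flat $\mathbb{P}^1$-bundle on $\mathbb{S}\setminus\mathbb{M}$ with a flat section near each point of~$\mathbb{M}$. Let $\mathscr{X}$ be the moduli space of those whose monodromy at each simple pole is unipotent. If there are no simple poles, this is the space $\mathscr{X}(\mathbb{S},\mathbb{M})$ used in~\cite{All}.

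Let $\theta$ be non-active. Then there are no cylinders or spiral domains of phase $\theta$ \cite[Lemma~3.1]{BS}. One trajectory from each strip, together with the separatrices of the simple poles, gives an ideal triangulation of $(\mathbb{S},\mathbb{M})$. Its triangles correspond to the points of~$V$, and those at simple poles are self-folded. Each strip contains a unique saddle connection joining its two sides. We orient its lift from the right side to the left side. The resulting classes $\alpha$ form a basis of $\Gamma$ \cite[Lemma~3.2]{BS}.

Fix once and for all a sheet over each double pole. If the trajectories of phase $\theta$ run into the pole on the other sheet, replace the framing there by the other fixed point of the monodromy. This is the role of the tagging in~\cite{All}. For the arc in a strip, choose a projective coordinate $t$ in which the framings at its initial and final points are $0$ and~$\infty$. Let $t_r$ and $t_l$ be the framings at the third vertices of the triangles on its right and left. The chart $\mathbf{X}_\theta:\mathscr{X}\dashrightarrow\T$ is defined by
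\[
\mathbf{X}_\theta^*X_\alpha=-t_r/t_l.
\]

By \cite{FG}, a framed local system with three distinct framings on each triangle is determined by the cross ratios of the arcs, and these take arbitrary nonzero values. The cross ratio of a self-folded edge is the multiplier at its puncture, so it is $1$ at a simple pole. Hence $\mathbf{X}_\theta$ identifies an open subset of $\mathscr{X}$ with a dense open subset of~$\T$.

\subsection{Completing the proof}

We frame $E^\pm_\theta$ as follows. At boundary marked points we use Section~\ref{sec:framings}. At a simple pole we use the unique fixed point. At a double pole we use the fixed point whose multiplier is that of $t=\infty$ for the diagonal transport on the chosen sheet.

\begin{lemma}\label{lem:cross}
If $\theta$ is non-active, the coordinate $\mathbf{X}_\theta^*X_\alpha$ takes the value $X_\alpha$ on~$E^\pm_\theta$.
\end{lemma}

\begin{proof}
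In a strip or half plane, $t=0$ and $t=\infty$ are flat sections. By Section~\ref{sec:framings}, they are the framings used by $\mathbf{X}_\theta$ at its two ends. Let the saddle connection $e$ of class $\alpha$ run from $z$ on the right side of a strip to $z'$ on the left side. Consider the coordinate $t$ in the strip at~$z$.

If $z$ is a zero, entering the strip across its outgoing prong applies $t\mapsto t+1$. The third vertex is the point $0$ of the adjacent domain, so $t_r=1$. If $z$ is a simple pole, the monodromy is $t\mapsto2-1/t$, and its fixed point is again $t_r=1$. The same argument on the other sheet gives $t_l=-1$ in the coordinate at~$z'$. Transport from $z$ to $z'$ multiplies $t$ by $\chi_0(e)=X_\alpha$. Hence $-t_r/t_l=X_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FG}]
The isomorphism of Proposition~\ref{prop:sector} preserves the framings at boundary marked points. It also preserves those at punctures, because they are characterized by the monodromy. By Lemma~\ref{lem:cross}, the framed local system $E_1\cong\bS^*E_2$ has coordinates $X_\gamma$ in the chart $\mathbf{X}_{\theta_1}$ and coordinates $\bS^*X_\gamma$ in the chart~$\mathbf{X}_{\theta_2}$. Both are generic points of~$\T$. So the charts overlap, and their birational transition map is~$\bS$.
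\end{proof}

\begin{corollary}
Let $\phi_t$, $t\in[0,1]$, be a path of differentials of infinite area with constant orders of poles. If $\ell_1$ and $\ell_2$ are non-active for every~$\phi_t$, then $\bS_{\phi_0}(\Delta)=\bS_{\phi_1}(\Delta)$.
\end{corollary}

\begin{proof}
The two strip decompositions are locally constant in $t$ \cite[Section~4]{BS}, and hence so are the two charts.
\end{proof}

Generic differentials are dense, and every ray is an intersection of sectors with non-active boundary. So in infinite area, \eqref{eq:K} is the only extension of \eqref{eq:KS} that obeys the wall-crossing formula. For non-generic differentials of finite area, we do not compare \eqref{eq:K} with a categorical definition.

\section{Algebraicity of BPS automorphisms}

In this section, we prove part~(1) of Theorem~\ref{thm:main}.

\subsection{Leading terms}

For $\mu\in\Gamma_\R$, put $f_\mu=\log(\bS^*X_\mu/X_\mu)$. It is linear in~$\mu$.

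\begin{lemma}\label{lem:lead}
We have
\[
f_\mu=\sum_e\langle\mu,\he\rangle\,X_{\he}\,(a_e+R_e),
\]
where $e$ runs over the saddle connections with phase in~$I$. Every exponent of the series $R_e$ is a nonempty sum of classes of saddle connections whose phases lie in $I$ and do not exceed the phase of~$e$.
\end{lemma}

\begin{proof}
Expanding the composition of the $K_\theta$ gives $f_\mu=\sum_e\langle\mu,\he\rangle K_{<e}(\log Q_e^-)$, where $K_{<e}$ is the composition over the phases in $I$ smaller than that of~$e$. By \eqref{eq:A} and~\eqref{eq:B}, $\log Q_e^-$ has the stated form, and applying $K_{<e}$ preserves this form.
\end{proof}

We define the \emph{level} of a class $\gamma$, or of the monomial~$X_\gamma$, by
\[
v(\gamma)=-\Im\big(e^{-i\theta_2}Z(\gamma)\big).
\]
A saddle connection of phase $\theta\in[\theta_1,\theta_2]$ has level $2|e|\sin(\theta_2-\theta)\geq0$, with equality only if $\theta=\theta_2$.

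\subsection{The field generated by the components}

For the rest of this section, assume that $\ell_1$ and $\ell_2$ are not recurrent. A compact path then crosses the walls of phase $\theta_1$ or $\theta_2$ finitely many times. After rescaling the coordinates $t_x$ to remove~$q$, the transport of $E_1$ is given projectively by matrices in $\mathrm{GL}_2(\cO_{\theta_1})$. In particular, $E_1$ is defined over~$k$.

Let $c_1,\dots,c_m$ be the cores of the nondegenerate cylinders of phase~$\theta_2$. Put $X_j=X_{\hc_j}$ and $u_j=\bS^*X_j$. The monodromy of $\bS^*E_2$ along $c_j$ is $t\mapsto u_jt$. Computing $\operatorname{tr}^2/\det$ in $E_1$ instead, we obtain
\begin{equation}\label{eq:trace}
u_j+u_j^{-1}\in\cO_{\theta_1}.
\end{equation}

\begin{proposition}\label{prop:field}
The subfield of $F$ generated over $k$ by the $\bS^*X_\gamma$, for $\gamma\in\Gamma$, is $k'=k(u_1,\dots,u_m)$.
\end{proposition}

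\begin{proof}
Put $\chi=\bS^*\circ\chi_0$. Use Proposition~\ref{prop:sector} to give $\bS^*E_2=E^\pm_{\theta_2}(\chi)$ the $k$-structure of~$E_1$. On each strip, half plane, or cylinder of phase~$\theta_2$, the sections $t=0$ and $t=\infty$ are flat. Each of them is a framing at a boundary marked point, or a fixed point of a monodromy whose multiplier is a nonconstant element of~$k'$. So these sections are defined over~$k'$. At each point $x$ off the walls, there is therefore a unique $\kappa(x)\in F^*/k'^*$ such that the coordinate $t_x/\kappa(x)$ is defined over~$k'$. We have $\kappa(\sigma x)=\kappa(x)^{-1}$.

Consider a wall, with representatives $\kappa_r$ and $\kappa_l$ on its two sides. In the rescaled coordinates its matrix is
\[
\begin{pmatrix}(1+AB)\kappa_r/\kappa_l&A/\kappa_l\\B\kappa_r&1\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}\kappa_r/\kappa_l&A/\kappa_l\\B\kappa_r&1+AB\end{pmatrix}.
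\]
This is proportional to a matrix over~$k'$, and its determinant is $\kappa_r/\kappa_l$. Dividing the determinant by the square of the simpler diagonal entry shows that $\kappa_r/\kappa_l\in k'$. It follows that $A\in\kappa_lk'$ and $B\in\kappa_l^{-1}k'$.

Hence $\kappa(y)=\chi(p)\kappa(x)$ for every path $p$ from $x$ to~$y$, and we extend $\kappa$ to all of $\Sigma$ by this rule. For $z\in V$ we have $\kappa(z)=\kappa(z)^{-1}$, so $A_h$ and $B_h$ lie in $\kappa(z)k'$ for every prong $h$ at~$z$. Then so does $A_h-B_{h_\pm}=a_h$, and therefore $\kappa(z)=1$. Thus $\bS^*X_{p-\sigma p}=\chi(p)$ lies in $k'$ for every path $p$ with endpoints in~$V$. We conclude by Lemma~\ref{lem:gen}.
\end{proof}

\subsection{The degree}

\begin{proposition}\label{prop:degree}
We have $[k':k]=2^m$.
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, $k'$ is generated by the elements $u_j-u_j^{-1}$, whose squares lie in~$\cO_{\theta_1}$. By Kummer theory, it suffices to show that
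\[
\Pi=\prod_{j\in J}(u_j-u_j^{-1})
\]
is not in $k$ for any nonempty set~$J$. Suppose that $\Pi\in k$. Since $\cO_{\theta_1}$ is integrally closed, $\Pi\in\cO_{\theta_1}$. The classes of cylinders of phase $\theta_1$ have positive level. So the expansion of $\Pi$ has finitely many terms of each level.

Let $y_j$ be the height of the $j$th cylinder, and apply Lemma~\ref{lem:lead} with $\mu=\hc_j$. If $\langle\hc_j,\he\rangle\neq0$, then $e$ crosses this cylinder. Its level is then at least~$2y_j$, with equality exactly when $e$ lies in the cylinder and joins its two boundaries. In that case $\langle\hc_j,\he\rangle=-2$. All terms of $R_e$ have positive level, because the phase of $e$ is less than~$\theta_2$. Hence
\[
u_j=X_j\big(1+g_j+\text{terms of level}>2y_j\big),\qquad g_j=-2\sum_ea_eX_{\he},
\]
where the sum runs over the saddle connections in the cylinder that join its boundaries and have phase in~$I$. For each choice of a corner on each boundary, their classes form a progression $\gamma+n\hc_j$ with $n\geq0$. So $g_j=p_j/(1-X_j)$, where $p_j$ is a nonzero Laurent polynomial with negative coefficients.

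Let $y=\min_{j\in J}y_j$. The part of $\Pi$ of level $2y$ is the expansion of
\begin{equation}\label{eq:pole}
\sum_{j\in J,\ y_j=y}\frac{(X_j+X_j^{-1})\,p_j}{1-X_j}\prod_{i\in J\setminus\{j\}}(X_i-X_i^{-1}).
\end{equation}
Fix $j\in J$ with $y_j=y$, and let $Y\subset\T$ be the identity component of $\{X_j=1\}$. The polynomial $p_j$ does not vanish at the identity. For $i\neq j$, the classes $\hc_i$ and $\hc_j$ are not proportional, because a saddle connection across the $j$th cylinder pairs nontrivially only with the second. So $X_i$ is nonconstant on~$Y$. Hence the $j$th summand has a pole along~$Y$, and the others do not. Thus \eqref{eq:pole} is not a Laurent polynomial, which is a contradiction.
\end{proof}

Propositions \ref{prop:field} and~\ref{prop:degree} show that $\bS$ is algebraic and that the closure of its graph has degree $2^{m(\ell_2)}$ over the source. By Remark~\ref{rem:mirror}, the same argument applies to $\bS^{-1}$ and gives the degree $2^{m(\ell_1)}$ over the target. This proves part~(1) of Theorem~\ref{thm:main}.

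\section{Transcendence of BPS automorphisms}

In this section, we prove the remaining results. A spiral domain produces terms of $\bS$ with arbitrarily small positive level, and a holonomic series cannot have such terms.

\subsection{Saddle connections of small level}

\begin{lemma}\label{lem:small}
Let $D$ be a spiral domain of phase~$\theta_2$, and let $\delta>0$. Then some saddle connection $e$ with phase in $I$ meets $D$ and satisfies $0<v(\he)<\delta$. If $\phi$ has finite area and $\ell_2$ is non-active, then the classes of the saddle connections with phase in $I$ and level less than $\delta$ span~$\Gamma_\R$.
\end{lemma}

\begin{proof}
Call the direction $\theta_2$ horizontal. The domain $D$ contains a separatrix~$r$, issuing from some $z\in V$. Otherwise $D$ would contain no critical point and would have a boundary with all angles equal to~$\pi$, so it would contain closed trajectories. Let $J\subset\Sigma$ be a short vertical segment from~$z$, at angle $\pi/2$ to the left of~$r$. It lies in the same component of $\pi^{-1}(D)$ as~$r$, so $r$ crosses it infinitely often.

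Follow $r$ to a crossing at height~$y$, and return to $z$ along~$J$. This loop $\gamma$ turns once, through a right angle to the right. Pull it tight without passing over a point of~$V$. It becomes a convex chain of saddle connections sloping downward, the first of which starts in~$D$. Their classes add up to $\gamma-\sigma\gamma$, and their levels are positive with sum~$2y$. There are finitely many saddle connections of bounded length. So if $J$ is short enough, all members of the chain are long, hence nearly horizontal, and their phases lie in~$I$. This proves the first claim.

In the situation of the second claim, $r$ is dense in~$\Sigma$. The differences of the loops $\gamma$ for consecutive crossings are the first return loops of the horizontal flow to~$J$, and every such loop occurs. These loops span $H_1(\Sigma,\R)$ by the zippered rectangle construction \cite[Section~4]{Yoc}. Hence the classes $\gamma-\sigma\gamma$ span~$\Gamma_\R$.
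\end{proof}

\subsection{Holonomic series}

The next lemma is in the spirit of known restrictions on the supports of algebraic Laurent series~\cite{ADR}.

\begin{lemma}\label{lem:gap}
Let $v:\Gamma\to\R$ be any homomorphism. Let $f=\sum_{\gamma\in\Gamma}b_\gamma X_\gamma\in\Lambda$ be holonomic, with $v\geq0$ on its support. Then the positive values of $v$ on the support are bounded away from zero.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation with $\partial X_\gamma=w(\gamma)X_\gamma$. Since $f$ is holonomic, it satisfies an equation $\sum_\eta X_\eta P_\eta(\partial)f=0$, where $\eta$ runs over a finite nonempty subset of $\Gamma$ and the $P_\eta$ are nonzero polynomials. Choose a translation invariant total order on $\Gamma$ that refines the comparison by~$w$. Let $\eta_0$ be the least of those $\eta$ that minimize~$v$.

Suppose that the conclusion fails. Let $\delta>0$ be smaller than all positive differences $v(\eta)-v(\eta_0)$, and let $\gamma$ be the least element of the support with $0<v(\gamma)<\delta$. As $\delta\to0$ we have $w(\gamma)\to\infty$, so we may assume that $P_{\eta_0}(w(\gamma))\neq0$. For $\eta\neq\eta_0$, the class $\gamma+\eta_0-\eta$ either has a negative value of~$v$, or has the same value as $\gamma$ and precedes it. In both cases it is outside the support. The coefficient of $X_{\gamma+\eta_0}$ in the equation is therefore $P_{\eta_0}(w(\gamma))b_\gamma\neq0$, which is a contradiction.
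\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2)]
Suppose first that $D$ is a spiral domain of phase~$\theta_2$. Consider the $1$-form equal to $-\Im(e^{-i\theta_2}\lambda)$ on $\pi^{-1}(D)$ and to zero elsewhere. It is closed, because $\partial D$ consists of trajectories of phase~$\theta_2$. It is also anti-invariant and compactly supported. By Poincar\'e duality, there is $\mu\in\Gamma_\R$ such that
\[
\langle\mu,\he\rangle=2\,|e\cap D|\,\sin(\theta_2-\theta)\geq0
\]
for every saddle connection $e$ of phase $\theta\in I$.

Fix $\delta>0$. By Lemma~\ref{lem:small}, there are saddle connections with phase in~$I$, $\langle\mu,\he\rangle>0$, and $0<v(\he)<\delta$. Choose one with $w(\he)$ minimal. Consider the expansion of $f_\mu$ in Lemma~\ref{lem:lead}. A series $\langle\mu,\he'\rangle X_{\he'}R_{e'}$ can contain $X_{\he}$ only if $\langle\mu,\he'\rangle>0$, $0<v(\he')\leq v(\he)$, and $w(\he')<w(\he)$. Minimality rules this out. So the coefficient of $X_{\he}$ in $f_\mu$ is a nonempty sum of positive numbers $\langle\mu,\he'\rangle a_{e'}$. Thus $f_\mu$ has terms of arbitrarily small positive level.

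Now suppose that $\bS^*X_\beta$ is holonomic for every $\beta$ in a basis of~$\Gamma$. By Lemma~\ref{lem:gap}, there is $\delta>0$ such that the series $\bS^*X_\beta/X_\beta$ have all their levels in $\{0\}\cup[\delta,\infty)$. This set is closed under addition. So the same holds for their logarithms~$f_\beta$, and by linearity for~$f_\mu$. This is a contradiction.

If $D$ has phase $\theta_1$, use $v=\Im(e^{-i\theta_1}Z)$ and the form $\Im(e^{-i\theta_1}\lambda)$ instead. Lemma~\ref{lem:small} for the conjugate differential supplies the saddle connections, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
In finite area, every phase has a nondegenerate cylinder or a spiral domain. If $\phi$ is generic, then by Proposition~\ref{prop:generic} every zero has a separatrix in every phase, so every ray is recurrent. On a square-tiled surface, the directions of rational slope are completely periodic and the others are recurrent. Now apply Theorem~\ref{thm:main}.
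\end{proof}

\subsection{Algebraic independence}

We turn to Theorem~\ref{thm:dense}. By Remark~\ref{rem:mirror}, we may assume that $j=2$. Then $v$ is injective on~$\Gamma$ and $\ell_2$ is non-active. The pairing on $\Gamma_\R$ is nondegenerate because $\Sigma$ is compact.

Consider the ring of series in $\Lambda$ whose exponents lie in $\Gamma$ and have levels bounded below. For $\varepsilon>0$ put $w_\varepsilon=v+\varepsilon w$, and let $\nu_\varepsilon(f)$ be the minimum of $w_\varepsilon$ on the support of~$f$. This is a valuation. So is its limit $\nu(f)$ as $\varepsilon\to0$, which is the infimum of the levels of~$f$. For $\beta\in\Gamma_\R$, let $\partial_\beta$ be the derivation with $\partial_\beta X_\gamma=\langle\beta,\gamma\rangle X_\gamma$.

\begin{lemma}\label{lem:jac}
For any basis $\beta_1,\dots,\beta_n$ of $\Gamma_\R$, we have $\nu\big(\det(\partial_{\beta_i}f_{\beta_j})\big)=0$.
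\end{lemma}

\begin{proof}
A change of basis multiplies the determinant by a nonzero constant. Fix $\varepsilon$. Among the classes of saddle connections with phase in~$I$, choose $\gamma_1,\dots,\gamma_n$ successively, each minimizing $w_\varepsilon$ outside the span of the previous ones. This is possible by Lemma~\ref{lem:small}. Put $s_i=w_\varepsilon(\gamma_i)$, and take the basis with $\langle\beta_i,\gamma_j\rangle=\delta_{ij}$. Then $\langle\beta_i,\he\rangle\neq0$ implies $w_\varepsilon(\he)\geq s_i$.

By Lemma~\ref{lem:lead}, the $(i,j)$ entry of the matrix is
\[
\sum_ea_e\langle\beta_i,\he\rangle\langle\beta_j,\he\rangle X_{\he}
\]
plus multiples of terms $\langle\beta_i,\gamma\rangle\langle\beta_j,\he\rangle X_\gamma$. Here $\gamma$ is the sum of $\he$ and at least one further class of a saddle connection with phase in~$I$. The nonzero displayed terms have $w_\varepsilon\geq\max(s_i,s_j)$, and the other nonzero terms satisfy the strict inequality. Hence the determinant has $\nu_\varepsilon\geq\sum_is_i$. Its part with $w_\varepsilon=\sum_is_i$ is the product, over the distinct values $s$ of the~$s_i$, of
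\[
\det\Big(\sum_{w_\varepsilon(\he)=s}a_e\langle\beta_i,\he\rangle\langle\beta_j,\he\rangle X_{\he}\Big)_{s_i=s_j=s}.
\]
At the identity of $\T$ each of these matrices is positive definite. So the determinant has $\nu_\varepsilon=\sum_is_i$. By the second claim of Lemma~\ref{lem:small}, this sum tends to zero with~$\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\beta_1,\dots,\beta_n$ be a basis of~$\Gamma$, and put $Y_j=\bS^*X_{\beta_j}/X_{\beta_j}=\exp f_{\beta_j}$, so that $\nu(Y_j)=0$. Suppose that the $Y_j$ satisfy a nontrivial polynomial relation $\sum_\eta X_\eta P_\eta(Y)=0$, where the $P_\eta$ have complex coefficients. Since $v$ is injective, a single $\eta$ with $P_\eta\neq0$ has lowest level, and for this $\eta$ we have $\nu(P_\eta(Y))>0$.

Let $P$ be a nonzero complex polynomial of least degree with $\nu(P(Y))>0$. It is not constant. The derivations $\partial_\beta$ do not decrease~$\nu$, so for every $i$ the series
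\[
\partial_{\beta_i}\big(P(Y)\big)=\sum_j(\partial_{\beta_i}f_{\beta_j})\,Y_j\,\frac{\partial P}{\partial Y_j}(Y)
\]
has $\nu>0$. Cramer's rule and Lemma~\ref{lem:jac} give $\nu\big(\frac{\partial P}{\partial Y_j}(Y)\big)>0$ for every~$j$. This contradicts the minimality of the degree. Hence the $\bS^*X_{\beta_j}$ are algebraically independent over~$k$.
\end{proof}

\end{document}
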